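\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\cost}{\operatorname{cost}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{The Hull Number of Planar Graphs and Planar Partial Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hull number of a graph is the least number of vertices whose convex hull,
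taken with respect to shortest paths, is the whole graph. We determine the
complexity of this parameter for planar graphs and for planar partial cubes.
For planar partial cubes we give a polynomial-time algorithm, which also
handles vertex weights. This proves a conjecture of Albenque and Knauer. The
algorithm associates with each solution a graph made of cubes glued along
squares, and optimizes over the insides of these squares. It solves, more
generally, the weighted hitting set problem for halfspaces of a planar graph
and for chord separated set systems. For arbitrary planar graphs, in contrast,
we show that the hull number problem is NP-complete. It follows that, unless
$\mathrm{P}=\mathrm{NP}$, the problem is polynomial on a minor-closed class
precisely when that class has bounded treewidth.
\end{abstract}

\section{Introduction}

A set of vertices of a graph is \emph{convex} if it contains all shortest
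paths between its elements, and it is a \emph{hull set} if no proper convex
set contains it. The least size of a hull set is the \emph{hull number}.
Introduced by Everett and Seidman \cite{ES85} in 1985, it has become one of
the basic parameters of graph convexity, see \cite{ADPS25}. The dimension of a
poset, for instance, is the hull number of its linear extension graph
\cite{AK16}.

Deciding whether the hull number is at most a given integer is NP-complete
\cite{DGKPS09}, even for bipartite graphs \cite{ACGNSS13}, partial cubes
\cite{AK16} and chordal graphs \cite{BDPR18}. Polynomial algorithms exist for
graphs of bounded treewidth \cite{KMS19}, and when all convex sets are part of
the input \cite{KN19}. Much less is known about \emph{planar} graphs. The
analogous problems for the $P_3$-convexity and the cycle convexity are
NP-complete in the plane (see \cite{ACGNSS20}), but for shortest paths the
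planar case has, to our knowledge, remained open. One obstacle to a reduction
is that convex sets are connected. The hull of a partial solution therefore
cuts the plane into regions that no longer interact.

The work closest to ours is that of Albenque and Knauer \cite{AK16}. They
represent planar partial cubes by so-called non-separating arrangements of
Jordan curves, which turns the hull number problem into a hitting set problem
for the interiors of these curves. If no point lies on three curves, then the
intersection graph of the interiors is chordal and a minimum clique cover
solves the problem. This gives a polynomial algorithm for planar partial cubes
that are quadrangulations. Without that assumption pairwise intersecting
interiors need not have a common point, and the argument breaks down. Albenque
and Knauer conjectured that the hull number can nevertheless be computed in
polynomial time for all planar partial cubes.

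Here we prove this conjecture, and we show that the problem is NP-complete for
planar graphs in general. Our algorithm has a parallel in work of Seemann, Moulton,
Stadler and Hellmuth \cite{SMSH21}. They split a planar median graph along a
square into a convex inside and a convex outside. Since the squares are
nested, this describes the graph as a \emph{cubesquare-graph}, assembled from
cubes and square-graphs by gluing along squares. A planar partial cube need
not contain any square. We show, however, that each \emph{solution} of the
hitting set problem carries a cubesquare-graph, whose squares split the
constraints into an inside and an outside. All these squares can be taken from
one list of polynomial size, which we obtain from Galashin's purity theorem
\cite{Gal18}. The resulting dynamic program is in the spirit of those known
for halfplanes and pseudo-halfplanes \cite{CG14,LW25}. Our hardness proof also
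glues plane pieces along convex separators, in this case shortest paths from a
common root. It borrows wiring diagrams from \cite{Goo80} and, as in
\cite{AK16}, fixes the size of a solution by disjoint sets that must all be
hit.

We fix notation and state the results that we use in Section~\ref{sec:prelim}.
In Section~\ref{sec:structure} we show that the halfspaces of a planar graph
that avoid a fixed vertex are chord separated, and we construct the
cubesquare-graph of a solution. Section~\ref{sec:algo} contains the algorithm
(Theorem~\ref{thm:hitting}) and the proof of the conjecture
(Theorem~\ref{thm:pc}). In Section~\ref{sec:hard} we prove NP-completeness for
planar graphs (Theorem~\ref{thm:hard}) and deduce the dichotomy for
minor-closed classes (Corollary~\ref{cor:minor}). We close with some open
questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\textbf{Graphs and Convexity}}
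All graphs are finite, simple and connected. A \emph{geodesic} is a shortest
path, $d(u,v)$ is the distance between $u$ and $v$, and $|Q|$ is the length of
a path $Q$. A vertex set is \emph{convex} if it contains every geodesic
between two of its elements, \emph{concave} if its complement is convex, and a
\emph{halfspace} if it is both. Convex sets are closed under intersection and
induce connected subgraphs. The \emph{hull} of $T\subseteq V(G)$ is the least
convex set containing $T$. It can be computed in polynomial time by repeatedly
adding geodesics. We call $T$ a \emph{hull set} if its hull is $V(G)$. A
\emph{hitting set} of a family of sets is a set that meets all of them.

\begin{obs}\label{obs:concave}
The hull sets of a graph are the hitting sets of its non-empty concave sets.
\end{obs}

A \emph{shortcut through} a set $D$ is a geodesic whose ends are not in $D$
and whose set of interior vertices is a non-empty subset of $D$. Thus $D$ is
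concave if and only if there is no shortcut through $D$.

We use the same terms for a graph $\Gamma$ with positive integer edge lengths.
Its \emph{subdivision} $G$ is obtained by replacing each edge of length
$\lambda$ by a path with $\lambda$ edges. For $D\subseteq V(\Gamma)$, let
$D^+\subseteq V(G)$ consist of $D$ and the subdivision vertices of all edges
with an end in $D$.

\begin{lemma}\label{lem:subdiv}
If $D$ is concave in $\Gamma$, then $D^+$ is concave in $G$. If every edge of
$\Gamma$ is a geodesic, then every hull set of $\Gamma$ is a hull set of $G$.
\end{lemma}
\begin{proof}
The ends of a shortcut through $D^+$ are vertices of $\Gamma$. Such a shortcut
is therefore a geodesic of $\Gamma$ that has its ends outside $D$ and meets
$D$. This proves the first statement. If $K$ is convex in $G$, then
$K\cap V(\Gamma)$ is convex in $\Gamma$. If $K$ also contains a hull set of
$\Gamma$, then it contains $V(\Gamma)$, and hence every subdivided edge that
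is a geodesic.
\end{proof}

\paragraph{\textbf{Partial Cubes}}
A \emph{partial cube} is an isometric subgraph of a hypercube. Each of its
edges $uv$ determines a partition of the vertices into those closer to $u$ and
those closer to $v$. We call the two parts \emph{sides}. There are at most
$|V(G)|-1$ such partitions, since each is determined by an edge of any fixed
spanning tree.

\begin{proposition}[{\cite[Section~2]{AK16}}]\label{prop:sides}
The sides of a partial cube are halfspaces. A non-empty vertex set is a hull
set if and only if it meets every side.
\end{proposition}

\paragraph{\textbf{Chord Separated Families}}
Let $[n]=\{1,\dots,n\}$ and $(i,j)=\{k\in[n]: i<k<j\}$. Two sets
$A,B\subseteq[n]$ are \emph{chord separated} if there are no
$i_1<i_2<i_3<i_4$ that lie alternately in $A\setminus B$ and $B\setminus A$. A
family is chord separated if any two of its members are. Such families are
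also called $ABAB$-free. They are the set systems defined by points and by
pseudo-disks with a common point \cite{AKP20}. We call a chord separated
family of subsets of $[n]$ \emph{complete} if it is maximal under inclusion.

Put $\phi_d(n)=\sum_{i=0}^d\binom ni$ and $v_i=(1,i,i^2)$. A \emph{fine
tiling} of the zonotope $Z_n=\sum_{i=1}^n[0,v_i]$ is a face-to-face tiling by
parallelepipeds
\[
\textstyle\sum_{i\in X}v_i+\sum_{i\in S}[0,v_i],\qquad |S|=3,\quad X\cap S=\emptyset .
\]
The vertices of such a tile are labelled by the sets $X\cup S'$ with
$S'\subseteq S$, and the labels agree where tiles meet.

\begin{theorem}[{Galashin \cite[Thm.~1.2]{Gal18}}]\label{thm:gal}
Let $n\ge3$. Every complete family on $[n]$ has $\phi_3(n)$ members and is the
set of vertex labels of a fine tiling of $Z_n$.
\end{theorem}

The \emph{trace} of a family $\mc C$ on $T$ is
$\mc C|_T=\{X\cap T:X\in\mc C\}$, and $\mc C$ \emph{shatters} $T$ if
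$\mc C|_T$ contains all subsets of $T$. By the Sauer--Shelah lemma
\cite{Sau72,She72}, a family on $[n]$ that shatters no set of size $d+1$ has
at most $\phi_d(n)$ members. A chord separated family shatters no set of size
four.

An \emph{$S$-cube of $\mc C$ with base $X$} is a subfamily
$\{X\cup S':S'\subseteq S\}\subseteq\mc C$ with $X\cap S=\emptyset$. For
$S=\{i,j\}$ with $i<j$ we call it a \emph{square} and denote it by $(X;i,j)$.
The following counting argument is standard, see \cite{FW95}.

\begin{lemma}\label{lem:count}
Let $\mc C$ be a complete family on $[n]$, $n\geq 3$. Then every trace of
$\mc C$ is complete. Moreover, $\mc C$ has exactly $n-1$ squares for each pair
$i<j$, and exactly one $S$-cube for each $S$ with $|S|=3$.
\end{lemma}
\begin{proof}
Let $\mc D$ be a family of $\phi_d(n)$ subsets of $[n]$ that shatters no set
of size $d+1$, where $d\ge1$. For $x\in[n]$, let $\mc D^x$ be the family of
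bases of its $\{x\}$-cubes. Then $\mc D^x$ shatters no set of size $d$, and so
\[
\phi_d(n)=\bigl|\mc D|_{[n]\setminus\{x\}}\bigr|+|\mc D^x|
\le\phi_d(n-1)+\phi_{d-1}(n-1)=\phi_d(n).
\]
Hence both summands attain their bounds. Starting from $\mc D=\mc C$ and
iterating, we find that $|\mc C|_T|=\phi_3(|T|)$, and that there are
$\phi_{3-|S|}(n-|S|)$ $S$-cubes whenever $|S|\le3$.
\end{proof}

\section{Halfspaces of Planar Graphs and Cubesquare-Graphs}\label{sec:structure}

We first relate halfspaces to chord separation. Let $G$ be a plane graph with
$n$ vertices, let $r\in V(G)$, and let $\tau$ be a breadth-first search tree
rooted at $r$. Walk once around $\tau$, starting at $r$, and number the
vertices $1,\dots,n$ in the order of their first visits. We call this an
\emph{$r$-numbering}.

\begin{lemma}\label{lem:chord}
With respect to an $r$-numbering, any two halfspaces $A,B$ of $G$ that avoid
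$r$ are chord separated.
\end{lemma}
\begin{proof}
Assume that $a_1<b_1<a_2<b_2$ with $a_i\in A\setminus B$ and
$b_i\in B\setminus A$. The set $S=V(G)\setminus(A\cup B)$ is convex and
contains $r$, so it spans a subtree of $\tau$. Let $a_i^*$ be the first vertex
outside $S$ on the path of $\tau$ from $r$ to $a_i$. This path is a geodesic
and therefore avoids $B$. Hence $a_i^*\in A\setminus B$. Define
$b_i^*\in B\setminus A$ in the same way.

Each component of $\tau-S$ occupies an interval of the numbering, and the
edges of $\tau$ leaving $S$ appear around $S$ in the order of these intervals.
Since $a_i^*\ne b_j^*$ for all $i,j$, the vertices $a_1,b_1,a_2,b_2$ lie in
four different components. Contract the subtree on $S$ to a vertex $z$. The
edges of $\tau$ from $z$ to $a_1^*,b_1^*,a_2^*,b_2^*$ then appear in this
cyclic order.

The sets $A\setminus B$ and $B\setminus A$ are convex, and thus connected. A
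path from $a_1^*$ to $a_2^*$ in $A\setminus B$ forms a cycle with $z$. One of
$b_1^*,b_2^*$ is inside this cycle and the other is outside. But they are
joined by a path in $B\setminus A$, which avoids the cycle; a contradiction.
\end{proof}

A chord separated family need not contain any square. We create squares by
completing it.

\begin{lemma}\label{lem:complete}
A chord separated family $\mc F$ on $[n]$, $n\ge3$, can be extended to a
complete family in $\mc O(n^8)$ time.
\end{lemma}
\begin{proof}
Start with $\mc C=\mc F\cup\{\emptyset\}$. As long as possible, add a new set
that differs from some member of $\mc C$ in one element and is chord separated
from all members. The final family is contained in a complete family $\mc C'$.
By Theorem~\ref{thm:gal}, $\mc C'$ labels the vertices of a tiling. The graph
of this tiling is connected, and adjacent labels differ in one element. Thus
$\mc C\neq\mc C'$ would allow a further step.

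There are $\mc O(n^4)$ candidate sets in total. A rejected candidate never
becomes admissible, so each is tested only once, against $\mc O(n^3)$ members
and in $\mc O(n)$ time per member.
\end{proof}

We regard a set $T\subseteq[n]$ with $|T|\ge3$ as a convex polygon whose
corners appear in increasing order. The \emph{edges} of a triangulation of $T$
are its diagonals and the sides of the polygon.

\begin{lemma}\label{lem:triang}
Let $\mc C$ be a complete family on $[n]$, and let $T\subseteq[n]$ with
$|T|\ge3$. Then $T$ has a triangulation such that, for each edge $ij$ with
$i<j$, there is a square $(X;i,j)$ of $\mc C$ with $X\cap T=\emptyset$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count} and Theorem~\ref{thm:gal}, the trace $\mc C|_T$
labels a fine tiling of $Z_{|T|}$, where we identify $T$ with $[|T|]$.
Intersect this tiling with the plane on which the first coordinate is $1/2$.
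The section of the zonotope is the convex polygon with corners $v_i/2$. The
plane meets exactly the tiles with base $\emptyset$, and it meets each of them
in a triangle spanned by three corners. We thus obtain a triangulation of $T$
such that, for each triangle $S$, the family $\mc C|_T$ has an $S$-cube with
base $\emptyset$.

Let $X$ be the base of the $S$-cube of $\mc C$. Then $X\cap T$ is the base of
an $S$-cube of $\mc C|_T$. That cube is unique by Lemma~\ref{lem:count}, so
$X\cap T=\emptyset$. Hence $(X;i,j)$ is a suitable square for each edge $ij$
of $S$.
\end{proof}

\begin{remark}
The tiles with base $\emptyset$ are glued along squares, one for each
diagonal, in the pattern of the dual tree of the triangulation. Their vertices
and edges therefore form a cubesquare-graph in the sense of \cite{SMSH21}.
This graph depends on $T$, but all its gluing squares are traces of squares of
the fixed family $\mc C$.
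\end{remark}

It remains to show that these squares split the sets to be hit. Let
$\mc F\subseteq\mc C$.

\begin{definition}
The \emph{inside} of a square $q=(X;i,j)$ of $\mc C$ is
\[
\In(q)=\{B\in\mc F:\ i,j\notin B\text{ and }B\setminus X\subseteq(i,j)\}.
\]
\end{definition}

\begin{lemma}\label{lem:inout}
Let $T$ be a hitting set of $\mc F$, and let $q=(X;i,j)$ be a square of
$\mc C$ with $X\cap T=\emptyset$. A set $B\in\mc F$ with $i,j\notin B$ belongs
to $\In(q)$ if and only if $B\cap T$ meets $(i,j)$.
\end{lemma}
\begin{proof}
The sets $B$ and $X\cup\{i,j\}$ are chord separated. Hence $B\setminus X$ is
either contained in $(i,j)$ or disjoint from it. Its non-empty subset
$B\cap T$ tells us which case occurs.
\end{proof}

\section{A Polynomial-Time Algorithm for Planar Partial Cubes}\label{sec:algo}

The family $\In(q)$ does not depend on the unknown solution, so we can process
the squares from the inside out. Let $\mc F$ be a chord separated family of
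non-empty subsets of $[n]$, let $\mc C\supseteq\mc F$ be complete, and let
$\omega$ assign non-negative weights to $[n]$.

We define $\cost(q)$ for each square $q=(X;i,j)$ of $\mc C$ by induction on
$j-i$. If $\In(q)=\emptyset$, then $\cost(q)=0$. Otherwise,
\begin{equation}\label{eq:dp}
\cost(q)=\min\ \bigl(\omega(k)+\cost(q')+\cost(q'')\bigr).
\end{equation}
The minimum ranges over all $k\in(i,j)$ and all squares $q'=(X';i,k)$ and
$q''=(X'';k,j)$ such that every member of $\In(q)$ contains $k$ or lies in
$\In(q')\cup\In(q'')$. It is $\infty$ if there is no such choice. Call $q$ an
\emph{outer} square if every member of $\mc F$ contains $i$ or $j$ or lies in
$\In(q)$. The \emph{value} of an outer square is
$\omega(i)+\omega(j)+\cost(q)$.

\begin{lemma}\label{lem:dp}
Every outer square of finite value yields a hitting set of $\mc F$ of at most
that weight. Conversely, for every hitting set $T$ with $|T|\ge3$ there is an
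outer square of value at most $\omega(T)$.
\end{lemma}
\begin{proof}
By induction, the elements $k$ chosen when \eqref{eq:dp} is unfolded meet all
members of $\In(q)$ and have total weight $\cost(q)$. Adding $i$ and $j$
proves the first statement.

For the converse, choose a triangulation of $T$ and a square $q_{ij}$ for each
of its edges as in Lemma~\ref{lem:triang}. We show that
$\cost(q_{ij})\le\omega(T\cap(i,j))$ by induction on $|T\cap(i,j)|$. If
$T\cap(i,j)=\emptyset$, then $\In(q_{ij})=\emptyset$ by Lemma~\ref{lem:inout}.
Otherwise, the triangulation has a triangle $\{i,k,j\}$ with $i<k<j$. Let
$B\in\In(q_{ij})$ with $k\notin B$. By Lemma~\ref{lem:inout}, $B\cap T$ meets
$(i,k)$ or $(k,j)$, and so $B\in\In(q_{ik})\cup\In(q_{kj})$. Thus
$k,q_{ik},q_{kj}$ is an admissible choice in \eqref{eq:dp}, and the bound
follows.

Finally, for $i=\min T$ and $j=\max T$ the square $q_{ij}$ is outer, again by
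Lemma~\ref{lem:inout}.
\end{proof}

In the running times below, an addition or comparison of weights counts as one
step.

\begin{theorem}\label{thm:hitting}
A minimum-weight hitting set of a chord separated family $\mc F$ of non-empty
subsets of $[n]$ can be found in $\mc O(n^8+n^6|\mc F|)$ time.
\end{theorem}
\begin{proof}
We test all sets with at most two elements directly, and may thus assume
$n\ge3$. Compute $\mc C$ by Lemma~\ref{lem:complete}, and list its squares and
their insides. By Lemma~\ref{lem:count} there are $\mc O(n^3)$ squares, and
$\mc O(n^3)$ choices in \eqref{eq:dp} for each. A choice is checked in
$\mc O(|\mc F|)$ time. By Lemma~\ref{lem:dp}, the lightest hitting set found
is optimal.
\end{proof}

\begin{corollary}\label{cor:halfspaces}
Given a planar graph with non-negative vertex weights and a list of non-empty
halfspaces, a minimum-weight hitting set of the list can be found in
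polynomial time.
\end{corollary}
\begin{proof}
We may assume that the list is not empty. For each vertex $r$, apply
Lemma~\ref{lem:chord} and Theorem~\ref{thm:hitting} to the listed halfspaces
that avoid $r$, and add $r$ to the result. This gives a lightest hitting set
among those containing $r$. Take the best over all $r$.
\end{proof}

In a partial cube with $n$ vertices, at most $n-1$ sides avoid a given vertex.
Together with Proposition~\ref{prop:sides}, this proves the conjecture of
Albenque and Knauer.

\begin{theorem}\label{thm:pc}
A minimum-weight hull set of a planar partial cube with $n$ vertices, and in
particular its hull number, can be computed in $\mc O(n^9)$ time.
\end{theorem}

\section{NP-Completeness for Planar Graphs}\label{sec:hard}

Lemma~\ref{lem:chord} uses that the sets to be hit are convex as well as
concave. We now show that the problem becomes hard without this property. We
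reduce from satisfiability. Let $\Phi$ be a formula in conjunctive normal form
with $m\ge1$ non-empty clauses, none of which contains a variable together
with its negation.

Our graph is a long strip, along which every clause runs as a pair of wires.
The part of the strip above a wire is concave and must be hit. For each
variable, the wires pass through a sequence of switches. A blocking switch
hits all wires that run below it. A solution of the prescribed size has to
block either all even or all odd switches of the sequence, and this choice is
the value of the variable.

\paragraph{\textbf{Wires}}
We use \emph{wires} $w_1,\dots,w_{2m}$, where $w_{2c-1}$ and $w_{2c}$ belong
to clause $c$, and one further wire $g$, the \emph{guard}. Put $H=2m+2$. An
\emph{order} places the wires on the positions $1,\dots,H-1$. We list orders
from position $1$ upwards.

Fix a variable $\xi$. If $\xi$ does not occur in clause $c$, give the two
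wires of $c$ the colours $0$ and $1$. Otherwise give both the colour
$\varepsilon\in\{0,1\}$ for which $\xi=\varepsilon$ satisfies $c$. Thus
\begin{equation}\label{eq:colour}
\xi=\varepsilon\text{ satisfies clause }c
\iff\text{both wires of }c\text{ have colour }\varepsilon .
\end{equation}
For $-1\le i\le 2m+1$, let $L_i$ be the set of wires $w_k$ with $k\le i$ whose
colour is $i \bmod 2$. For $0\le i\le2m+1$, let $\pi_i$ be the order
$(L_i,g,L_{i-1},\text{remaining wires})$, where each group is listed by
increasing index. Put $\mu=4m+2$, and extend these definitions by
$L_{\mu-i}=L_i$ and $\pi_{\mu-i}=\pi_i$. Then $L_0=L_\mu=\emptyset$ and
$\pi_0=\pi_\mu=(g,w_1,\dots,w_{2m})$. All wires of $L_i$ have colour
$i\bmod2$, and $L_{2m+\varepsilon}$ contains every wire of colour
$\varepsilon$.

For $i\le2m$, the set $L_{i+1}\setminus L_{i-1}$ is an initial segment of the
remaining wires of $\pi_i$. By this and by symmetry, for every $0\le i<\mu$
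there is a list $U_i$ with
\[
\pi_i=(L_i,g,L_{i+1},U_i)\qquad\text{and}\qquad\pi_{i+1}=(L_{i+1},g,L_i,U_i).
\]
We pass from $\pi_i$ to $\pi_{i+1}$ by adjacent transpositions, exchanging
each pair of wires at most once.

\begin{obs}\label{obs:move}
In each of these transpositions, the wire moving up belongs to $L_i\cup\{g\}$
and the wire moving down belongs to $L_{i+1}\cup\{g\}$.
\end{obs}

\paragraph{\textbf{Columns, Corridors and Switches}}
We construct a plane graph $\Gamma$ with edge lengths. Put $R=10H$. There is a
root $r$ and a left-to-right sequence of columns. A \emph{column} $C$ is a
path $C_0C_1\cdots C_k$, attached to the root by an edge $rC_0$ of length $R$.
The edge $C_0C_1$ has length $R+1$, and its other edges have length $1$. The
vertex $C_j$ is at \emph{level} $j$. The column is \emph{full} if $k=H$, and
\emph{anchored} if a leaf is attached to $C_0$. All edges to leaves have
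length $1$. A \emph{rung at level $j$} is an edge $C_jD_j$ between two
columns. Rungs of length $2R$ are \emph{long}.

\begin{definition}
Consider a sequence of orders in which consecutive ones differ by an adjacent
transposition. Its \emph{corridor} has four consecutive full anchored columns
for each order, labelled by that order. Consecutive columns are joined by long
rungs at the levels $1,\dots,H$, with one exception. If their labels differ by
exchanging the positions $j$ and $j+1$, then the rung at level $j+1$ is
omitted. Such a pair of columns is a \emph{$j$-crossing}.
\end{definition}

\begin{definition}
Let $\pi$ be an order in which $g$ has position $h$, and put $\eta=2R+h$. The
\emph{switch} for $\pi$ has the columns
\[
P,\ A,\ E,\ F,\ B,\ M,\ B',\ F',\ E',\ A',\ P'.
\]
It is symmetric about $M$, with primes denoting mirror images. We describe its
left half and its middle, see Fig.~\ref{fig:switch}.
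\begin{enumerate}[noitemsep,label=(\alph*)]
\item The columns $P$ and $P'$ are full and labelled by $\pi$. The others are
\emph{short}: they have the levels $0,\dots,h$. The columns $E$ and $F$ are
anchored, and a leaf is attached to $M_1$.
\item At each level $1,\dots,h$ there are long rungs between $A$ and $E$,
between $E$ and $F$, and between $F$ and $B$. At these levels there are also
rungs of length $1$ between $P$ and $A$ and between $B$ and $M$. The rung
$P_1A_1$, however, is replaced by a path $P_1\ell A_1$ with two edges of
length $1$.
\item At each level $h+1,\dots,H$ there is a rung of length $2\eta+2$ between
$P$ and $P'$, called a \emph{bridge}. The bridge at level $h+1$ is subdivided
at its midpoint by a vertex $b$.
\item The \emph{crown} is a path $s\,t\,y\,p\,y'\,t'\,s'$ with edges of length
$1$. It is attached by edges $sB_h$ and $sM_h$ of length $1$ and an edge
$yM_h$ of length $2$.
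\item There are three \emph{links} $pP_{h+1}$, $pb$ and $pP'_{h+1}$, each of
length $2\eta+2$.
\end{enumerate}
\end{definition}

We continue to call the paths through $\ell$, $\ell'$ and $b$ rungs, and refer
to them as the \emph{subdivided} rungs.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.95,every node/.style={font=\scriptsize}]
\foreach \x in {0,0.8,2.2,3.6,5,6,7,8.4,9.8,11.2,12}{
  \draw[gray] (6,-1.5)--(\x,0);
  \draw (\x,0)--(\x,1.4);
  \foreach \y in {0,0.8,1.4} \fill (\x,\y) circle (1.4pt);}
\draw (0,1.4)--(0,4.6) (12,1.4)--(12,4.6);
\foreach \y in {0.8,1.4,4,4.6} \draw (0,\y)--(12,\y);
\draw (5,1.4)--(5,2)--(5,2.6)--(5.6,2.6)--(6,3.1)--(6.4,2.6)--(7,2.6)--(7,2)--(7,1.4);
\draw (5,2)--(6,1.4)--(7,2) (5.6,2.6)--(6,1.4)--(6.4,2.6);
\draw[dashed] (0,4)--(6,3.1)--(12,4) (6,3.1)--(6,4);
\foreach \x/\y in {0/4,0/4.6,12/4,12/4.6,6/4,6/3.1,5/2,5/2.6,5.6/2.6,6.4/2.6,7/2.6,7/2,0.4/0.8,11.6/0.8}
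  \fill (\x,\y) circle (1.4pt);
\foreach \x/\y in {2.2/0,3.6/0,8.4/0,9.8/0,6/0.8} \draw (\x,\y) circle (3.2pt);
\foreach \x/\n in {0/P,2.2/E,3.6/F,5/B,6/M,11.2/A'} \node[left] at (\x,0.35) {$\n$};
\foreach \x/\n in {0.8/A,7/B',8.4/F',9.8/E',12/P'} \node[right] at (\x,0.35) {$\n$};
\node[below] at (6,-1.5) {$r$};
\node[above] at (0.4,0.8) {$\ell$}; \node[above] at (11.6,0.8) {$\ell'$};
\node[left] at (5,2) {$s$}; \node[left] at (5,2.6) {$t$};
\node[right] at (7,2) {$s'$}; \node[right] at (7,2.6) {$t'$};
\node[above] at (5.5,2.6) {$y$}; \node[above] at (6.55,2.6) {$y'$};
\node[above right] at (6,3.15) {$p$}; \node[above] at (6,4) {$b$};
\node[left] at (0,1.4) {$P_h$}; \node[left] at (0,4) {$P_{h+1}$};
\end{tikzpicture}
\caption{A switch with $h=2$ and $H=4$, not drawn to scale. Links are dashed.
Each circled vertex carries a leaf.}
\label{fig:switch}
\end{figure}

The \emph{stage} of a variable consists of the switches $S_0,\dots,S_\mu$ for
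its orders $\pi_0,\dots,\pi_\mu$. Between $S_i$ and $S_{i+1}$ lies the
corridor of the transpositions chosen above, called an \emph{inner corridor}.
A \emph{joint} is the corridor that starts with $\pi_0$ and, for each clause
in turn, exchanges its two wires twice. It has one additional leaf, attached
to level $2$ of its first column.

The graph $\Gamma$ consists of the stages of all variables, with a joint
between consecutive stages and at both ends. Each column $P$ or $P'$ is joined
to the neighbouring corridor column, which has the same label, by long rungs
at the levels $1,\dots,H$. Let $G$ be the subdivision of $\Gamma$, and let
$\kappa$ be the number of leaves plus twice the number of switches. The graph
$G$ is planar and can be constructed in polynomial time.

\paragraph{\textbf{Geodesics}}
We define \emph{heights} by $\hgt(r)=0$, $\hgt(C_0)=R$ and $\hgt(C_j)=2R+j$
for $j\ge1$. A leaf is one unit higher than its neighbour. In a switch we put
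\[
\hgt(\ell)=2R+1,\quad \hgt(b)=\hgt(s)=\eta+1,\quad
\hgt(t)=\hgt(y)=\eta+2,\quad\hgt(p)=\eta+3,
\]
and likewise for the mirror images. All heights are less than $3R$.

The \emph{width} of an edge is its length minus the absolute difference of the
heights of its ends. For an edge of a rung, and for $ty$ and $t'y'$, it equals
the length. A link has width $2\eta$, and all other edges have width $0$. The
width $\wid(Q)$ of a path is the sum of the widths of its edges. Every path
$Q$ from $u$ to $v$ satisfies
\begin{equation}\label{eq:length}
|Q|\ge\wid(Q)+|\hgt(u)-\hgt(v)|.
\end{equation}

Call a vertex \emph{regular} unless it is a vertex $\ell$, $\ell'$ or $b$ of a
switch. Every regular vertex $u$ has a descending path of width $0$ to $r$, so
$d(r,u)=\hgt(u)$. Comparing \eqref{eq:length} with the route via $r$, we see
that every geodesic $Q$ between regular vertices $u$ and $v$ satisfies
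\begin{equation}\label{eq:width}
\wid(Q)\le2\min\{\hgt(u),\hgt(v)\}<6R.
\end{equation}
Since a bridge is longer than $4R$, we obtain the following.

\begin{obs}\label{obs:rungs}
A geodesic between regular vertices contains at most two long rungs. If it
contains a bridge, then it contains no long rung and no second bridge. A
geodesic between two vertices of the same column has width $0$.
\end{obs}

\begin{lemma}\label{lem:crown}
Fix a switch, and let $Q$ be a geodesic with no end in $\{b,p,y,y'\}$. Then
$Q$ contains no link of this switch. If, in addition, $Q$ has no end in the
crown, then $Q$ avoids the crown.
\end{lemma}
\begin{proof}
Suppose that $Q$ contains a link. Follow $Q$ from $p$ along this link. After
length at least $2\eta+2$ we reach a vertex $u\in\{P_{h+1},P'_{h+1}\}$. If $Q$
also leaves $p$ by a link in the other direction, then it joins $P_{h+1}$ to
$P'_{h+1}$ by a path longer than their bridge, which is impossible. So in the
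other direction $Q$ passes through $y$ or $y'$ to a vertex
$v\in\{t,t',M_h\}$, after length at least $\hgt(v)-\eta$. The part of $Q$
between $u$ and $v$ then has length at least
$\eta+2+\hgt(v)>\hgt(u)+\hgt(v)$; a contradiction.

If $Q$ has no end in the crown, it can therefore enter and leave the crown
only at $B_h$, $M_h$ and $B'_h$. Between any two of these vertices, the route
along $B_hM_hB'_h$ is shorter than every route through the crown.
\end{proof}

\begin{lemma}\label{lem:geodesics}
The following paths and their mirror images are geodesics.
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item Every long rung, every bridge, and the path $C_jD_jD_{j-1}$ for every
rung $C_jD_j$ that is not subdivided.
\item The paths $C_{j+2}D_{j+2}D_{j+1}D_j$ and $C_{j+1}C_{j+2}D_{j+2}D_{j+1}$
for every $j$-crossing $C,D$.
\item The paths $F_1B_1M_1$ and $C_1P_1\ell A_1E_1$ at a switch, where $C$ is
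the corridor column next to $P$.
\item The paths $t\,y\,p\,y'\,t'$, \ $p\,y\,t\,s\,B_h$, \ $p\,P_{h+1}P_h$ and
$b\,p\,y\,M_h$ in a switch.
\end{enumerate}
In particular, every edge of $\Gamma$ is a geodesic.
\end{lemma}
\begin{proof}
Let $\Gamma_0$ be obtained from $\Gamma$ by deleting $r$ and all crowns. By
Lemma~\ref{lem:crown}, the distance between column vertices $u$ and $v$ is the
minimum of $\hgt(u)+\hgt(v)$ and their distance in $\Gamma_0$. No path in
(1)--(3) is longer than the sum of the heights of its ends. It thus suffices
to compare these paths with paths in $\Gamma_0$.

(1) Every path between different columns has width at least $1$. If the
columns are joined by long rungs, the path needs a long rung or a bridge. A
path from $P$ to $P'$ needs a bridge or six long rungs. Now apply
\eqref{eq:length}.

(2) Both paths have length $2R+2$. A shorter path could use only one long
rung, and this rung would join $C$ and $D$ at a level other than $j+1$. Such a
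path needs at least two column edges as well.

(3) A path from $F_1$ to $M_1$ needs a long rung to leave $F$ and another rung
to enter $M$. A path from $C_1$ to $E_1$ of length less than $6R$ uses two
long rungs and a rung between $P$ and $A$. The latter has length $2$ or lies
above level $1$, so the total length is at least $4R+2$.

(4) The neighbourhoods of $t$ and $t'$ are disjoint and not joined by an edge,
so $d(t,t')=4$. A path of length $3$ from $p$ to height $\eta$ must descend at
every step, and thus ends in $M_h$. Hence $d(p,B_h)=4$.

Every path of $\Gamma_0$ from $v\in\{B_h,M_h,B'_h\}$ to $P$ or $P'$ contains
three long rungs. Hence $d(v,P_h)=2\eta$ and
$d(v,P_{h+1})=d(v,P'_{h+1})=2\eta+1$. A path from $p$ to $P_h$ either starts
with a link, or reaches such a vertex $v$ after length at least $3$. In both
cases its length is at least $2\eta+3$, as required. Finally, $d(p,M_h)=3$,
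and a path from $b$ to $M_h$ that does not start with $bp$ has length at least
$3\eta+2>2\eta+5$.

Every edge not contained in one of the listed paths has length $1$ or width
$0$, and is therefore a geodesic as well.
\end{proof}

\paragraph{\textbf{Concave Sets}}
We need three kinds of concave sets. The first kind fixes the size of a
solution. For a switch, let $X$ consist of $\ell,s,t$, the columns $A$ and
$B$, and the vertices of $E$ and $F$ above level $0$. Let $X'$ be its mirror
image. We call $X$ and $X'$ the \emph{slabs} of the switch.

\begin{lemma}\label{lem:X}
Every slab is concave in $\Gamma$.
\end{lemma}
\begin{proof}
Let $Q$ be a shortcut through $X$. Its ends are among $r$, $E_0$, $F_0$ and
the \emph{upper} vertices $P_1,\dots,P_h,M_1,\dots,M_h,y$. Since neither
$M_hsB_h$ nor $M_hsty$ is a geodesic, $Q$ does not use the edge $M_hs$. Hence
the edge of $Q$ at an upper end has positive width, and it is not a long rung.
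If $E_0$ or $F_0$ is an end, then $Q$ contains a long rung. In all cases
$\wid(Q)>0$, so $r$ is not an end by \eqref{eq:width}.

If the ends are $E_0$ and $F_0$, then $|Q|>2R$, and the route via $r$ is
shorter. If exactly one of them is an end, then $\wid(Q)>2R$, contradicting
\eqref{eq:width}. So both ends are upper. If exactly one lies on $P$, then $Q$
contains three long rungs, which is impossible. Otherwise both lie on $P$ or
both lie in $M\cup\{y\}$. Their distance is then the difference of their
heights, which contradicts $\wid(Q)>0$ by \eqref{eq:length}.
\end{proof}

The second kind will prevent two consecutive switches from both blocking. For
the inner corridor between $S_i$ and $S_{i+1}$, let $Y$ consist of the
vertices of its columns above level $0$, the column $P'$ and the vertices
$\ell',b$ of $S_i$, and the column $P$ and the vertices $\ell,b$ of $S_{i+1}$.

\begin{lemma}\label{lem:Y}
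The set $Y$ is concave in $\Gamma$.
\end{lemma}
\begin{proof}
Let $Q$ be a shortcut through $Y$. Its possible ends are $r$, the level-$0$
vertices of the corridor, the \emph{right} vertices
$A_1,\dots,A_h,P'_{h+1},\dots,P'_H,p$ of $S_{i+1}$, and the corresponding
\emph{left} vertices of $S_i$. The edge of $Q$ at a left or right end has
positive width and is not a long rung. If an end is at level $0$, then $Q$
contains a long rung. As in the proof of Lemma~\ref{lem:X}, this excludes $r$
and the level-$0$ vertices. A path through $Y$ from a left to a right vertex
has more than two long rungs. By symmetry we may thus assume that both ends
are right vertices.

The ends do not lie on the same column, because $\wid(Q)>0$. If one end lies
on $A$, then $Q$ contains a rung between $A$ and $P$ as well as a bridge or a
link. Hence $\wid(Q)>2\eta$, while this end has height at most $\eta$.
Otherwise the ends are $p$ and a vertex of $P'$. Then $Q$ contains a link and
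at least half a bridge, so $\wid(Q)\ge3\eta+1>6R$. Both cases contradict
\eqref{eq:width}.
\end{proof}

The third kind consists of the sets above a wire. Suppose that consecutive
full columns $C,D$ that are joined by long rungs have been given \emph{states}
$a(C),a(D)\in[H]$. We call these states \emph{compatible} if one of the
following holds:
\begin{itemize}[noitemsep]
\item $a(C)=a(D)$, and there is a rung between $C$ and $D$ at this level;
\item $C,D$ is a $j$-crossing and $\{a(C),a(D)\}=\{j,j+1\}$.
\end{itemize}
For example, the positions of a fixed wire in the labels of $C$ and $D$ are
compatible.

\begin{definition}\label{def:front}
A \emph{clause front} gives every full column a state in $[H-1]$, such that
columns joined by long rungs have compatible states, all states in joints are
at least $2$, and $a(P)=a(P')\ne h$ in every switch. It passes \emph{below} a
switch if $a(P)<h$, and \emph{above} it otherwise. If it passes below, the
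short columns of the switch also receive the state $a(P)$. The \emph{upper
set} $W$ of the front consists of the vertices $C_j$ with $j>a(C)$ on all
columns that have a state, together with $b$ and the crown of every switch
that it passes below.

The \emph{guard front} of the inner corridor between $S_i$ and $S_{i+1}$ is
defined on the columns from $P'$ of $S_i$ to $P$ of $S_{i+1}$. The state of
each is the position of $g$ in its label. An \emph{upper set} $W$ of this
front consists of the vertices $C_j$ with $j>a(C)$ on these columns, together
with $b,p,y,y'$ and one of $t,t'$ from each of the two switches. The two
choices are independent.
\end{definition}

\begin{lemma}\label{lem:W}
Every upper set $W$ of a clause front or a guard front is concave in $\Gamma$.
\end{lemma}
\begin{proof}
Call the vertices $C_{a(C)}$ \emph{front vertices}. By compatibility, no rung
between two columns with states has exactly one end in $W$. For a clause
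front, all neighbours of $W$ outside $W$ are thus front vertices. For a guard
front there are further neighbours in the two switches. By symmetry we
consider only $S_{i+1}$, and we assume $t'\in W$, the choice $t\in W$ being
analogous. The further neighbours are then $M_h$, $t$, $s'$ and
$P'_{h+1},\dots,P'_H$.

Let $Q$ be a shortcut through $W$. By Lemma~\ref{lem:crown}, it contains no
link. We first exclude the further neighbours as ends. If one of $M_h,t,s'$ is
an end, then the interior of $Q$ lies in the crown, and the other end is also
one of these three. For the pairs $\{t,M_h\}$, $\{M_h,s'\}$ and $\{t,s'\}$,
the length of $Q$ is at least $3$, $4$ and $5$, respectively. The routes along
$t\,s\,M_h\,s'$ have lengths $2$, $1$ and $3$; a contradiction. Hence $Q$
avoids all crowns, by Lemma~\ref{lem:crown}. If $Q$ starts on the column $P'$
of $S_{i+1}$, then it starts with a bridge. By Observation~\ref{obs:rungs} it
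must end in $P_h$. But then $\wid(Q)=2\eta+2>2\hgt(P_h)$, contradicting
\eqref{eq:width}.

Thus the ends of $Q$ are front vertices $u=C_{a(C)}$ and $v=D_{a(D)}$. Since
$Q$ ascends from both of its ends,
\begin{equation}\label{eq:up}
|Q|\ge\wid(Q)+|\hgt(u)-\hgt(v)|+2.
\end{equation}
Suppose that $Q$ uses a bridge of a switch that the front passes below. Then
$Q$ has no long rung, so $u$ lies in this switch and $\hgt(u)<\eta$. This
contradicts \eqref{eq:width}. Hence $Q$ can use a bridge only where the front
passes above.

By Observation~\ref{obs:rungs}, $Q$ does not return to a column that it has
left, passes at most one crossing, and passes none if it uses a bridge.
Moreover, it uses at most one rung of the form $PA$ or $P'A'$, because two
such rungs are separated by more than two long rungs or by a bridge that we
have just excluded.

Put $a=\min\{a(C),a(D)\}$. For each rung of $Q$ there is a rung between the
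same two columns at level $a$. At a crossing this follows from compatibility,
and for a bridge it follows from $a>h$. The new rung has the same length as
the old one, except that a rung through $\ell$ or $\ell'$ is longer by $1$.
The new rungs and at most one column edge therefore form a path from $u$ to
$v$ of length at most $\wid(Q)+1+|\hgt(u)-\hgt(v)|$. This contradicts
\eqref{eq:up}.
\end{proof}

\paragraph{\textbf{Hull Sets and Satisfying Assignments}}
Given $T\subseteq V(G)$, we call a switch \emph{blocking} if $t,t'\in T$, and
\emph{open} if $\ell,\ell'\in T$.

\begin{lemma}\label{lem:sound}
If $G$ has a hull set $T$ with $|T|\le\kappa$, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
The set $T$ contains all leaves. By Observation~\ref{obs:concave} and
Lemma~\ref{lem:subdiv}, it also meets $D^+$ for every set $D$ in
Lemmas~\ref{lem:X}, \ref{lem:Y} and \ref{lem:W}. None of these sets contains a
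leaf, and the sets $X^+$ of the slabs are pairwise disjoint. By the choice of
$\kappa$, the set $T$ consists of the leaves and exactly one vertex of $X^+$
for each slab $X$.

Consider consecutive switches $S_i,S_{i+1}$ of a stage. Let $D$ be the set $Y$
of the corridor between them, or an upper set of its guard front. Every edge
that meets both $D$ and a slab $X$ has length $1$. Hence
$D^+\cap X^+=D\cap X$, and $T$ contains a vertex that lies in both $D$ and a
slab. For $D=Y$ this means that
\begin{equation}\label{eq:ell}
T\text{ contains the vertex }\ell'\text{ of }S_i\text{ or the vertex }\ell\text{ of }S_{i+1}.
\end{equation}
In particular, $S_i$ and $S_{i+1}$ are not both blocking. An upper set of the
guard front meets the slabs only in the two vertices chosen from the pairs
$t,t'$. If neither switch were blocking, we could choose both outside $T$.
Hence exactly one of $S_i$ and $S_{i+1}$ is blocking.

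In the stage of a variable $\xi$, the blocking switches are therefore those
with $i\equiv\varepsilon\pmod 2$, for some $\varepsilon\in\{0,1\}$. We set
$\xi=\varepsilon$. Each of the remaining switches $S_i$ with $0<i<\mu$ has two
blocking neighbours, and is open by \eqref{eq:ell}.

Assume that this assignment does not satisfy clause $c$. By \eqref{eq:colour},
we can choose in every stage a wire of $c$ whose colour differs from the value
of the variable. Use the positions of this wire as states throughout the
stage. In a joint, the wires of $c$ occupy the positions $j=2c$ and $j+1$, and
the only crossings that involve these positions are two $j$-crossings. Give
the columns between these two crossings the state $j$. At a $j$-crossing, the
state $j$ is compatible with both $j$ and $j+1$. We can therefore continue the
states of the adjacent stages up to these crossings, using the state $j$ where
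there is no adjacent stage. This defines a clause front, with a non-empty
upper set $W$.

If the front passes below $S_i$, then the chosen wire lies in $L_i$. Thus
$i\not\equiv\varepsilon\pmod2$ and $0<i<\mu$, so $S_i$ is open, and
$\ell,\ell'\notin W^+$. If it passes above $S_i$, then $W^+$ is disjoint from
$X^+$ for both slabs $X$ of $S_i$. Hence $T\cap W^+=\emptyset$; a
contradiction.
\end{proof}

\begin{lemma}\label{lem:compl}
If $\Phi$ is satisfiable, then $G$ has a hull set of size $\kappa$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Let $T$ consist of all leaves and two vertices of
each switch, chosen as follows. In the stage of a variable with value
$\varepsilon$, make $S_i$ blocking if $i\equiv\varepsilon\pmod2$, and open
otherwise. Let $K$ be the hull of $T$ in $\Gamma$. By
Lemmas~\ref{lem:subdiv} and~\ref{lem:geodesics}, it suffices to show that
$K=V(\Gamma)$. The numbers (1)--(4) below refer to the parts of
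Lemma~\ref{lem:geodesics}.

The geodesic between the leaves at two level-$0$ vertices passes through $r$.
Hence $r\in K$, and $K$ meets every column $C$ in an initial segment. We take
its highest level as the state $a(C)$.

\smallskip\noindent
\emph{Claim 1: $K$ contains level $1$ of every column.}

The leaves give level $0$ of all anchored columns, all vertices $M_1$, and
level $2$ of the first column of every joint. Geodesics to $r$ give
$P_1,A_1\in K$ in an open switch and $B_1,\dots,B_h\in K$ in a blocking one,
together with their mirror images. By (1), level $1$ spreads along a long rung
to any anchored column. It thus reaches $E$ and $F$ in every switch. It also
reaches all corridor columns, since every inner corridor is next to an open
switch. Now (3) gives $P_1,\ell,A_1,B_1\in K$ in every switch, and the same
holds for the mirror images. \hfill$\diamond$

\smallskip\noindent
\emph{Claim 2: Full columns joined by long rungs have compatible states. In a
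switch, $a(P)=a(P')$ unless one of these states equals $h$. In a blocking
switch, both states exceed $h$.}

Let $C,D$ be full columns joined by long rungs, with $a(C)>a(D)=j$. By (1),
the rung at level $j+1$ is missing, and by (2) we have $a(C)=j+1$. Also by
(2), the columns of a $j$-crossing cannot both have state $j+1$. This proves
compatibility.

In a switch, Claim~1 and (1) show that every short column has the state
\[
\min\{a(P),h\}=\min\{a(P'),h\}.
\]
Thus $a(P)=a(P')$ if one of them is less than $h$. If both exceed $h$, then
they are equal by (1), applied to the bridges above level $h+1$. In a blocking
switch we have $B_h\in K$, and hence $P_h,P'_h\in K$. By (4), $K$ then contains
$p$, and so it contains $P_{h+1}$ and $P'_{h+1}$. \hfill$\diamond$

\smallskip
A full column $C$ \emph{shows} the wire at position $a(C)$ of its label. If
$a(C)=H$, it shows the symbol $\infty$. Columns with compatible states show
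the same, unless they form a $j$-crossing and both have state $j$. In that
case the left column shows the wire moving up, and the right column shows the
wire moving down.

Consider the inner corridor between $S_i$ and $S_{i+1}$. If $S_i$ is blocking,
then its column $P'$ shows no wire of $L_i\cup\{g\}$. By
Observation~\ref{obs:move}, what it shows never moves up, and so it is shown
by all columns up to $P$ of $S_{i+1}$. Otherwise $S_{i+1}$ is blocking, and
the same argument applies from right to left. In both cases all these columns
show the same, and it is not $g$.

In a joint, $g$ takes part in no crossing and is not shown by the first
column. Hence it is shown neither in the joint nor by the adjacent columns
$P'$ and $P$. What is shown can change in a joint only between the two wires
of one clause.

Thus no column $P$ or $P'$ shows $g$, and Claim~2 gives $a(P)=a(P')$ in every
switch. Suppose that some column shows a wire, belonging to clause $c$, say.
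Then every stage shows a single wire of $c$ throughout. Take a variable whose
value $\varepsilon$ satisfies $c$. By \eqref{eq:colour}, the wire shown in its
stage belongs to $L_{2m+\varepsilon}$. So $a(P)<h$ in the blocking switch
$S_{2m+\varepsilon}$, contradicting Claim~2.

Hence all full columns have state $H$, and $K$ contains all columns. It
contains $\ell$ and $\ell'$ by the proof of Claim~1, and $b$ by (1). Finally,
(4) gives first $p,y,y'\in K$ and then $t,s,t',s'\in K$ in every switch.
\end{proof}

Hull sets can be verified in polynomial time. Lemmas~\ref{lem:sound}
and~\ref{lem:compl} therefore yield our second main result.

\begin{theorem}\label{thm:hard}
Given a planar graph $G$ and an integer $\kappa$, it is NP-complete to decide
whether the hull number of $G$ is at most $\kappa$.
\end{theorem}

\begin{corollary}\label{cor:minor}
On the connected graphs of a minor-closed class, the hull number problem is
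solvable in polynomial time if the class has bounded treewidth, and is
NP-complete otherwise.
\end{corollary}
\begin{proof}
For every fixed bound on the treewidth, the hull number is computable in
polynomial time \cite{KMS19}. A minor-closed class of unbounded treewidth
contains all planar graphs \cite{RS86}, so Theorem~\ref{thm:hard} applies.
\end{proof}

\section{Summary and Outlook}

The hull number can be computed in polynomial time for planar partial cubes
(Theorem~\ref{thm:pc}), whereas the problem is NP-complete for planar graphs
(Theorem~\ref{thm:hard}). The difference lies in how the sets to be hit can
cross. Two halfspaces that avoid a common vertex cannot alternate four times
around a spanning tree, and this lets the squares of a cubesquare-graph split
the problem. The upper sets of wires can alternate arbitrarily often.

Several questions remain. Our switches contain odd cycles, and the root has
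large degree. Is the problem still NP-complete for \emph{bipartite} planar
graphs, or for planar graphs of bounded degree? We have also made no attempt
to optimize the exponent in Theorem~\ref{thm:pc}. Most of the time is spent on
completing the family of halfspaces, and it may be possible to read the
necessary squares directly from the embedding. Finally, does
Theorem~\ref{thm:pc} extend to partial cubes on a fixed surface? Our proof of
Lemma~\ref{lem:chord} relies on the Jordan curve theorem, so a substitute for
chord separation would be needed.

\end{document}
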